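\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
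\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Cohen--Macaulay complexes and arithmetical rank]{Cohen--Macaulay Complexes and Arithmetical Rank via Local Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simplicial complex which is Cohen--Macaulay over every field need not define a set-theoretic complete intersection, answering a question of Barile. For such complexes, the arithmetical rank can exceed the projective dimension by an arbitrarily large amount, over all fields at once.

The obstruction comes from representations of the fundamental group over division algebras, and it applies in every characteristic to some complexes without finite covers. We also show that being set-theoretically Cohen--Macaulay depends on the embedding.
\end{abstract}

\maketitle

\section{Introduction}
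The arithmetical rank $\ara(I)$ of an ideal $I$ is the least number of elements which generate an ideal with the same radical. It is at least the height of $I$, and $I$ is a \emph{set-theoretic complete intersection} when equality holds. For the Stanley--Reisner ideal $I_\Delta\subseteq S=k[x_1,\dots,x_n]$ of a simplicial complex $\Delta$, Lyubeznik \cite{Lyu} identified the cohomological dimension with the projective dimension, which gives the better bound
\[ \ara(I_\Delta)\geq \cd(S,I_\Delta)=\pd(S/I_\Delta).\]

This bound is attained in many cases. Among them are Cohen--Macaulay ideals of height two \cite{Kim}, ideals with at most five generators \cite{KRT}, and polygons in positive characteristic \cite{BT}. Yan \cite{Yan} showed, using \'etale cohomology, that it is not attained by the six-vertex real projective plane when ${\rm char}(k)\neq 2$; see also \cite{KTY,KW}. That complex, however, is not Cohen--Macaulay in characteristic two. Barile \cite{Bar} therefore raised the question of whether $I_\Delta$ is a set-theoretic complete intersection whenever $\Delta$ is Cohen--Macaulay over \emph{every} field. For such a complex, neither local cohomology nor the \'etale cohomology of the complement with constant coefficients gives an obstruction.

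In this paper, we show that the answer is negative, and that the failure is unbounded.

\begin{introthm}\label{thm-Gap}
For every $d\geq 3$, there is a $(d-1)$-dimensional simplicial complex $\Delta$ such that, over every field $k$, the ring $S/I_\Delta$ is Cohen--Macaulay and
\[ \ara(I_\Delta)\geq \pd(S/I_\Delta)+d-2.\]
If $d\geq 4$, we can take $S/I_\Delta$ to be Gorenstein over every field and $I_\Delta$ to be generated by quadrics.
\end{introthm}

\begin{rmk}
An ideal generated by squarefree monomials of degree at least two has arithmetical rank at most $n-1$ (Lemma \ref{lem-Upper}). So no Cohen--Macaulay complex of dimension $d-1$ has a gap larger than $d-1$.
\end{rmk}

Theorem \ref{thm-Gap} is a consequence of the following lower bound, which holds even after localizing at $\fm=(x_1,\dots,x_n)$. By a \emph{division $k$-algebra} we mean a division ring whose center contains $k$. It may have infinite dimension over its center.

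\begin{introthm}\label{thm-Bound}
Let $k$ be a field and let $\Delta$ be a connected simplicial complex with vertices in $\{1,\dots,n\}$. Assume that there is a non-trivial homomorphism $\pi_1(\Delta)\to {\rm GL}_m(D)$ for some $m\geq 1$ and some division $k$-algebra $D$. Then
\[ \ara(I_\Delta)\geq \ara(I_\Delta S_{\fm})\geq n-2.\]
\end{introthm}

\begin{rmk}\label{rmk-Classical}
The use of fundamental groups to bound the number of equations is classical; see for example \cite{BV}. Two cases of Theorem \ref{thm-Bound} can be read off from known Lefschetz theorems. Over $\C$, Hamm \cite{Ham} showed that the link of a germ defined by $r$ equations in $\C^n$ is $(n-r-2)$-connected, and the link of $V(I_\Delta)$ retracts onto $|\Delta|$. Over any field, Grothendieck's purity theorem \cite[Exp. X, Thm. 3.4]{SGA2} prevents $I_\Delta$ from being a set-theoretic complete intersection if $\dim\Delta\geq 2$ and $\pi_1(\Delta)$ has a non-trivial finite quotient. Either result is enough for a negative answer to Barile's question, although we do not know of a place where this is recorded.

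Our proof uses neither theorem. It also covers groups with no finite quotients in positive characteristic, where neither applies.
\end{rmk}

The next theorem shows that this last case does occur, and gives the exact arithmetical rank.

\begin{introthm}\label{thm-NoCovers}
There is a two-dimensional simplicial complex $\Delta$ on $n$ vertices, Cohen--Macaulay over every field, such that
\begin{enumerate}
\item every finite covering space of $\Delta$ is trivial, and
\item over every field, $\pd(S/I_\Delta)=n-3$ and $\ara(I_\Delta)=n-2$.
\end{enumerate}
\end{introthm}

The proof of Theorem \ref{thm-Bound} is a counting argument. A representation of $\pi_1(\Delta)$ defines a bundle on each thickening of $V(I_\Delta)\setminus\{0\}$. If $r\leq n-3$ equations suffice, then the obstructions to extending sections from the $q$-th thickening to one of order $O(q)$ span a space of dimension $O(q^r)$. On the other hand, a non-trivial representation produces $q^n$ independent obstructions.

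Finally, one can ask for less than a complete intersection. Following Singh and Walther \cite{SW}, a homogeneous ideal $I$ is \emph{set-theoretically Cohen--Macaulay} if $S_\fm/J$ is Cohen--Macaulay for some ideal $J$ with the same radical as $IS_\fm$. In positive characteristic, Peskine and Szpiro \cite{PS} showed that this forces $H^j_I(S)=0$ for $j\neq\hgt(I)$. For other cohomological obstructions, see \cite{SW,Var,Bha,EB}. The following result shows that no invariant of the ring $S/I$ can characterize the property.

\begin{introthm}\label{thm-STCM}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item If ${\rm char}(k)>0$, there is a homogeneous prime $I\subseteq S=k[x_1,\dots,x_6]$ of height two which is not set-theoretically Cohen--Macaulay, although $I+(t_1,\dots,t_m)\subseteq S[t_1,\dots,t_m]$ is set-theoretically Cohen--Macaulay for some $m$. Moreover, $H^j_I(S)=0$ for $j\neq 2$.
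\item If $k=\C$, there is a homogeneous prime $I\subseteq S=\C[x_1,\dots,x_5]$ with $H^j_I(S)=0$ for $j\neq 2$ which is not set-theoretically Cohen--Macaulay.
\end{enumerate}
\end{introthm}

We first prove the lower bound, then apply it to homology spheres and to groups without finite quotients. The last section, on Theorem \ref{thm-STCM}, is independent of the others.

\section{Local Systems and the Number of Equations}\label{sec-Bound}
Throughout this section, $\Delta$ is a connected simplicial complex with vertices in $\{1,\dots,n\}$, and $1$ is a vertex. For $\sigma\subseteq\{1,\dots,n\}$ we write $x_\sigma=\prod_{i\in\sigma}x_i$, so that $I_\Delta=(x_\sigma\mid\sigma\notin\Delta)$. We set $R=S_\fm$ and $I=I_\Delta R$. The Koszul complex $K(f_1,\dots,f_r)$ is placed in degrees $-r,\dots,0$.

We fix a division $k$-algebra $D$ and a representation of $G=\pi_1(\Delta,1)$ on a finite-dimensional right $D$-vector space $W$. The ring $R\otimes_kD$ is a central localization of $D[x_1,\dots,x_n]$, so it is Noetherian.

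\subsection{A twisted \v{C}ech complex}
The local system associated to $W$ is given by $D$-linear automorphisms $g_{ij}$ of $W$, for $\{i,j\}\in\Delta$, which satisfy
\[ g_{ii}=1,\qquad g_{ij}g_{jl}=g_{il}\quad\text{whenever }\{i,j,l\}\in\Delta.\]
If vectors $w_i\in W$, indexed by the vertices, satisfy $w_i=g_{ij}w_j$ along every edge, then $w_1$ lies in the $D$-subspace $W^G$ of invariants.

\begin{defi}
Let $\cC$ be the complex with terms
\[ \cC^p=\bigoplus_{\sigma\in\Delta,\ |\sigma|=p+1}R_{x_\sigma}\otimes_kW\qquad(p\geq 0)\]
and with differential given, for $i_0<\dots<i_{p+1}$, by
\[ (ds)_{i_0\dots i_{p+1}}=g_{i_0i_1}s_{i_1\dots i_{p+1}}+\sum_{l=1}^{p+1}(-1)^ls_{i_0\dots\widehat{i_l}\dots i_{p+1}}.\]
For a bounded complex $K$ of $R$-modules, we put $\cH^p(K)=H^p(\cC\otimes_RK)$.
\end{defi}

As $\cC$ is a bounded complex of flat $R$-modules, $\cH^\bullet$ is a cohomological functor from $D^b(R)$ to right $R\otimes_kD$-modules.

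Suppose that $K$ has finitely generated cohomology supported on $V(I)$. By a standard application of the Artin--Rees lemma, $K$ is isomorphic in $D^b(R)$ to a bounded complex $M$ of finitely generated $R/I^a$-modules, for some $a$. Let $U$ be the punctured spectrum of $R/I^a$, covered by the affine opens $U_i=\{x_i\neq0\}$. The intersection $\bigcap_{i\in\sigma}U_i$ is empty for $\sigma\notin\Delta$. Hence the $g_{ij}$ glue the sheaves $\cO_{U_i}\otimes_kW$ to a locally free right $\cO_U\otimes_kD$-module $E$ of finite rank, and $\cC\otimes_RM$ is a \v{C}ech complex:
\begin{equation}\label{eq-Cech}
\cH^p(K)=\mathbb H^p(U,M\otimes E).
\end{equation}
In particular, projection to the summand indexed by $i$ gives
\begin{equation}\label{eq-Localize}
\cH^p(K)_{x_i}\cong H^p(K)_{x_i}\otimes_kW,
\end{equation}
where both sides vanish if $i$ is not a vertex.

\subsection{An upper bound for obstructions}
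Let $f_1,\dots,f_r\in R$, with $r\geq 1$, generate an ideal with radical $I$. We write $K_j=K(f_1^j,\dots,f_r^j)$. For $j'\geq j$, there is the usual chain map $K_{j'}\to K_j$ which is the identity in degree zero, and we set
\[ {\rm Ob}(j',j)={\rm coker}\bigl(\cH^0(K_{j'})\to\cH^0(K_j)\bigr).\]

The next lemma is a version of Grothendieck's finiteness theorem \cite[Exp. VIII]{SGA2} with coefficients in $D$.

\begin{lem}\label{lem-Finite}
If $r\leq n-3$, then $\cH^1(K_1)$ has finite dimension over $D$.
\end{lem}
\begin{proof}
We use \eqref{eq-Cech} for $K=K_1$. As $U$ is quasi-affine and Noetherian, every locally projective $\cO_U\otimes_kD$-module of finite type is a quotient of a free module of finite rank. The kernel is again locally projective of finite type. Resolving the dual of $E$ in this way and dualizing, we get a locally split exact sequence
\[ 0\to E\to F^0\to F^1\to\cdots,\qquad F^p=\cO_U\otimes_kD^{a_p}.\]
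This gives a spectral sequence of $R\otimes_kD$-modules
\[ E_1^{p,q}=\mathbb H^q(U,M)\otimes_kD^{a_p}\implies\cH^{p+q}(K_1),\qquad p\geq0.\]

Since $R$ has depth $n$, we have $H^q_\fm(K_1)=0$ for $q<n-r$. Thus $\mathbb H^q(U,M)=H^q(K_1)$ for $q\leq n-r-2$, and in particular for $q\leq 1$. These modules are finitely generated, and they vanish for $q<-r$. It follows that $\cH^1(K_1)$ is finitely generated over $R\otimes_kD$.

By \eqref{eq-Localize}, this module vanishes after inverting any $x_i$. It is therefore killed by a power of $\fm$, and so it has finite dimension over $D$.
\end{proof}

\begin{prop}\label{prop-Upper}
If $r\leq n-3$, there is a constant $h$ such that
\[\dim_D{\rm Ob}(j',j)\leq h\cdot(j')^r\quad\text{for all }j'\geq j\geq 1.\]
\end{prop}
\begin{proof}
For $f\in R$ and $a\geq 1$, we have an exact triangle
\[ K(f)\to K(f^{a+1})\to K(f^a)\xrightarrow{+1}.\]
Applying this one factor at a time, we get an exact triangle $N\to K_{j'}\to K_j\xrightarrow{+1}$ in which $N$ is an iterated extension of $(j')^r-j^r$ copies of $K_1$. As ${\rm Ob}(j',j)$ embeds in $\cH^1(N)$, we can take $h=\dim_D\cH^1(K_1)$.
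\end{proof}

\subsection{A lower bound for obstructions}
We now use that $I$ is a monomial ideal. Let $u_1,\dots,u_\mu$ be its minimal monomial generators, and write
\[ I_q=(u_1^q,\dots,u_\mu^q),\qquad L_q=K(u_1^q,\dots,u_\mu^q).\]
Note that $I^{\mu q}\subseteq I_q$.

An element of $R_{x_\sigma}$ has an expansion in $k[[x_1,\dots,x_n]][x_\sigma^{-1}]$, so we can speak of the coefficient of a monomial in it. If $\sigma$ is a face, then every $u_l$ is divisible by some $x_i$ with $i\notin\sigma$. This proves the following.

\begin{lem}\label{lem-Coefficient}
Let $\sigma\in\Delta$, and let $x^b$ be a monomial with $b_i<q$ for all $i\notin\sigma$. Then taking the coefficient of $x^b$ is a well-defined $k$-linear map $(R/I_q)_{x_\sigma}\to k$. \qed
\end{lem}

\begin{prop}\label{prop-Lower}
If $W^G\neq W$, there is an integer $\nu\geq\mu$ such that
\[ \dim_D{\rm Ob}(\nu q,\mu q)\geq q^n\quad\text{for all }q\geq1.\]
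\end{prop}
\begin{proof}
Fix $w\in W\setminus W^G$. We call the image of a class of $\cH^0(K)$ in $H^0(K)_{x_1}\otimes_kW$ its \emph{value}. By \eqref{eq-Localize}, there are an integer $e\geq0$ and a class $\xi_1\in\cH^0(L_1)$ with value $x_1^e\otimes w$. For $Q\geq 1$, the $k$-algebra endomorphism $x_i\mapsto x_i^Q$ of $R$ induces a chain map $\cC\otimes L_1\to\cC\otimes L_Q$. The image of $\xi_1$ is a class $\xi_Q\in\cH^0(L_Q)$ with value $x_1^{eQ}\otimes w$.

Choose $a\geq 1$ with $I^a\subseteq(f_1,\dots,f_r)$. Given $q$, set
\[ j=\mu q,\qquad Q=arj,\qquad q'=eQ+q,\qquad j'=\mu q'.\]
Then $j'=\nu q$, where $\nu=\mu(ear\mu+1)$ does not depend on $q$. We have
\[ I_Q\subseteq(f_1^j,\dots,f_r^j)\subseteq I_q\qquad\text{and}\qquad(f_1^{j'},\dots,f_r^{j'})\subseteq I_{q'}.\]
The first inclusion gives a chain map $L_Q\to K_j$ which is the identity in degree zero. Let $\eta\in\cH^0(K_j)$ be the image of $\xi_Q$. We claim that the $q^n$ classes
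\[ x^b\eta,\qquad b\in\{0,\dots,q-1\}^n,\]
are linearly independent in ${\rm Ob}(j',j)$.

Suppose that $\sum_bx^b\eta\,d_b$, with $d_b\in D$, lifts to $\cH^0(K_{j'})$. The image of a lift in $\cH^0(R/I_{q'})$ is a collection of elements $s_i\in(R/I_{q'})_{x_i}\otimes_kW$ such that $s_i=g_{il}s_l$ in $(R/I_{q'})_{x_ix_l}\otimes_kW$ for every edge $\{i,l\}$, and
\begin{equation}\label{eq-Value}
s_1\equiv\sum_bx^bx_1^{eQ}\otimes wd_b\pmod{I_q}.
\end{equation}

Fix $b$, and consider the monomial $z=x^bx_1^{eQ}$. All of its exponents are less than $q'$. By Lemma \ref{lem-Coefficient}, applied to vertices and edges, the coefficients $w_i\in W$ of $z$ in the $s_i$ are defined and satisfy $w_i=g_{il}w_l$. Hence $w_1\in W^G$.

The exponents of $x_2,\dots,x_n$ in $z$ are less than $q$, so by the same lemma we can compute $w_1$ modulo $I_q$. By \eqref{eq-Value}, we get $w_1=wd_b$. Since $w\notin W^G$, this forces $d_b=0$, which proves the claim.
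\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Bound}]
The first inequality is clear. Since $\pi_1(\Delta)\neq1$, we have $I\neq 0$. Suppose that $r\leq n-3$ elements generate $I$ up to radical, and let $W=D^m$ be the given representation. Propositions \ref{prop-Upper} and \ref{prop-Lower} give $q^n\leq h(\nu q)^r$ for all $q\geq 1$, which is false for large $q$.
\end{proof}

The bound also applies to links.

\begin{cor}\label{cor-Links}
Let $\sigma$ be a face of a simplicial complex $\Delta$. If $\lk(\sigma)$ is connected and its fundamental group has a non-trivial finite-dimensional representation over a division $k$-algebra, then $\ara(I_\Delta)\geq n-|\sigma|-2$.
\end{cor}
\begin{proof}
The surjection $S\to k[x_i\mid i\notin\sigma]$ which sets $x_i=1$ for $i\in\sigma$ maps $I_\Delta$ onto $I_{\lk(\sigma)}$. So $\ara(I_\Delta)\geq\ara(I_{\lk(\sigma)})$, and we apply Theorem \ref{thm-Bound}.
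\end{proof}

\section{Examples: Cohen--Macaulay Complexes}
In this section, $n$ is the number of vertices of $\Delta$. We use two standard facts \cite[Ch. II]{Sta}. By Reisner's criterion, $S/I_\Delta$ is Cohen--Macaulay if and only if $\widetilde H_i(\lk(\sigma),k)=0$ for all faces $\sigma$, including the empty one, and all $i<\dim\lk(\sigma)$. If, in addition, every link has the $k$-homology of a sphere of its dimension, then $S/I_\Delta$ is Gorenstein. For a Cohen--Macaulay complex of dimension $d-1$, we have $\pd(S/I_\Delta)=n-d$.

\subsection{Two-dimensional complexes}
We begin with an upper bound due to Gr\"abe \cite{Gra}.

\begin{lem}\label{lem-Upper}
If $I_\Delta\neq 0$ is generated in degrees at least $e$, then $\ara(I_\Delta)\leq n-e+1$.
\end{lem}
\begin{proof}
For $e\leq j\leq n$, let $p_j$ be the sum of the monomials $x_\sigma$ with $\sigma\notin\Delta$ and $|\sigma|=j$. If the support $\sigma$ of a point of $\overline k^{\,n}$ is not a face, then $p_{|\sigma|}=x_\sigma\neq0$ at that point. So the $p_j$ generate $I_\Delta$ up to radical.
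\end{proof}

\begin{lem}\label{lem-Realize}
Every finitely presented group is the fundamental group of a two-dimensional simplicial complex whose $1$-skeleton is a complete graph and whose vertex links are connected.
\end{lem}
\begin{proof}
Start with a finite connected two-dimensional complex with the given fundamental group. Suppose that $u$ and $w$ are vertices in different components of $\lk(v)$. Add a new vertex $z$ and the triangles $uvz$ and $vwz$. This attaches a cone over a path, so the homotopy type is unchanged. The number of components of $\lk(v)$ drops, that of every other old link is unchanged, and $\lk(z)$ is connected. After finitely many steps, all vertex links are connected.

If the $1$-skeleton is not complete, choose non-adjacent vertices $u,w$ with a common neighbor $v$, and add the edge $uw$ and the triangle $uvw$. This is an elementary expansion, and the links stay connected. Repeating this step proves the lemma.
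\end{proof}

\begin{prop}\label{prop-TwoDim}
Let $G$ be a finitely presented perfect group, and let $\Delta$ be a complex as in Lemma \ref{lem-Realize} with $\pi_1(\Delta)=G$. Then $\Delta$ is Cohen--Macaulay over every field. If $G$ has a non-trivial finite-dimensional representation over a division $k$-algebra, then over $k$ we have
\[ \pd(S/I_\Delta)=n-3,\qquad\ara(I_\Delta)=n-2.\]
\end{prop}
\begin{proof}
The complex and its vertex links are connected, and $H_1(\Delta,\Z)=0$. So Reisner's criterion holds over every field. As the $1$-skeleton is complete, $I_\Delta$ is generated in degrees at least three. The value of $\ara(I_\Delta)$ now follows from Lemma \ref{lem-Upper} and Theorem \ref{thm-Bound}.
\end{proof}

\subsection{Homology spheres}
A non-trivial finite group has a non-trivial representation over every field, namely the regular one. This is all that we need for the first theorem.

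\begin{proof}[Proof of Theorem \ref{thm-Gap}]
For $d=3$, apply Proposition \ref{prop-TwoDim} to the alternating group $A_5$.

Let $d\geq4$, and let $P$ be the complement of an open ball in the Poincar\'e homology sphere. It is a compact PL $3$-manifold which is acyclic over $\Z$, and $\pi_1(P)$ has order $120$. The manifold $P\times[0,1]^{d-3}$ is also acyclic. By Lefschetz duality, its boundary $\Sigma$ is a closed PL manifold with the integral homology of the $(d-1)$-sphere. The projection $\Sigma\to P$ has a section, so $\pi_1(\Sigma)$ surjects onto $\pi_1(P)$.

Let $\Delta$ be the barycentric subdivision of a PL triangulation of $\Sigma$. It is a flag complex, so $I_\Delta$ is generated by quadrics, and it is Gorenstein over every field. By Theorem \ref{thm-Bound},
\[ \ara(I_\Delta)\geq n-2=\pd(S/I_\Delta)+d-2.\qedhere\]
\end{proof}

\begin{eg}
Bj\"orner and Lutz \cite{BL} found a triangulation of the Poincar\'e sphere with $16$ vertices. Over every field, its ideal is Gorenstein of height $12$ and has arithmetical rank at least $14$.
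\end{eg}

\subsection{Complexes without finite covers}
By Malcev's theorem, a finitely generated group with no non-trivial finite quotient has no non-trivial finite-dimensional representation over a commutative field. For Theorem \ref{thm-NoCovers}, we therefore need non-commutative coefficients. We obtain them from Baumslag's group \cite{Bau}
\[ B=\langle a,t\mid(tat^{-1})\,a\,(tat^{-1})^{-1}=a^2\rangle.\]

As Baumslag observed, $a$ dies in every finite quotient of $B$. Indeed, if $a$ has order $m$ in such a quotient, then so does $tat^{-1}$, and hence $m$ divides $2^m-1$. If $m>1$ and $p$ is its least prime factor, then the order of $2$ modulo $p$ divides both $m$ and $p-1$, so it equals $1$. This is absurd.

On the other hand, $a\neq1$ in $B$ by the Freiheitssatz. The exponent sum of $a$ in the relator is $-1$, so the relator is not a proper power and $B$ is torsion-free. We will use the theorem of Lewin and Lewin \cite{LL}: over any field $k$, the group algebra of a torsion-free one-relator group embeds in a division ring. The division subring generated by the image is a division $k$-algebra.

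\begin{prop}\label{prop-Group}
There is a finitely presented group $G$ with no non-trivial finite quotient such that, for every field $k$, there are a division $k$-algebra $D$ and a non-trivial homomorphism $G\to{\rm GL}_3(D)$.
\end{prop}
\begin{proof}
Let $\Lambda$ be the ring obtained from $\Z[B]$ by adjoining an inverse $u$ of $a-1$. For every field $k$, an embedding of $k[B]$ in a division $k$-algebra $D$ induces a ring homomorphism $\Lambda\to D$.

Let $\Gamma\subseteq{\rm GL}_3(\Lambda)$ be generated by $\alpha={\rm diag}(a,1,1)$ and the elementary matrices $e_{ij}(\lambda)$, for $i\neq j$ and $\lambda\in\{1,t,t^{-1},u\}$. It contains
\[ \tau={\rm diag}(t,t^{-1},1)=e_{12}(t)\,e_{21}(-t^{-1})\,e_{12}(t)\,e_{12}(-1)\,e_{21}(1)\,e_{12}(-1),\]
and the pair $(\alpha,\tau)$ satisfies the defining relation of $B$. With the convention $[x,y]=xyx^{-1}y^{-1}$, we have
\[ [\alpha,e_{12}(u)]=e_{12}((a-1)u)=e_{12}(1),\qquad[e_{il}(1),e_{lj}(\lambda)]=e_{ij}(\lambda)\]
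for distinct $i,j,l$. The matrices $e_{ij}(1)$ are conjugate to each other in ${\rm SL}_3(\Z)$, whose image lies in $\Gamma$. It follows that $\Gamma$ is the normal closure of $\alpha$.

Define $G$ by the same finite list of generators and by the following relations, all of which hold in $\Gamma$. The first is the relation of $B$ for $\alpha$ and the word $\tau$. The others express each generator as a product of conjugates of $\alpha^{\pm1}$. In a finite quotient of $G$, the element $\alpha$ dies, and so the quotient is trivial. The composition $G\to\Gamma\to{\rm GL}_3(D)$ is non-trivial because its image contains $e_{12}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-NoCovers}]
Let $G$ be the group of Proposition \ref{prop-Group}. Its abelianization is finitely generated and has no non-trivial finite quotient, so $G$ is perfect. It also has no proper subgroup of finite index. The complex of Proposition \ref{prop-TwoDim} therefore has the required properties.
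\end{proof}

\begin{rmk}
We do not prove a converse to Corollary \ref{cor-Links}. In particular, we do not know whether $I_\Delta$ is a set-theoretic complete intersection when every link, including $\Delta$ itself, is homotopy equivalent to a wedge of spheres of its own dimension.
\end{rmk}

\section{Set-theoretically Cohen--Macaulay Ideals of Height Two}
In this section $k$ is algebraically closed, $\ell\neq{\rm char}(k)$ is a prime, and cohomology is \'etale cohomology with coefficients in $\mathbf F=\Z/\ell$.

\subsection{A Lefschetz theorem for thickenings}
A Cohen--Macaulay scheme of codimension two is a degeneracy locus, and this restricts the topology of its support. The argument below is a local form of the one used by Fulton--Lazarsfeld \cite{FL} and Debarre \cite{Deb} for degeneracy loci in projective varieties.

\begin{prop}\label{prop-Lefschetz}
Let $I\subseteq k[x_1,\dots,x_n]$ be a homogeneous ideal of height two which is set-theoretically Cohen--Macaulay, and let $Y\subseteq\PP^{n-1}$ be its zero locus. If $n\geq5$, then $H^1(Y)=0$. If $n\geq6$, then $\dim H^2(Y)\leq2$.
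\end{prop}
\begin{proof}
By the Hilbert--Burch theorem, there are a neighborhood $V$ of $0\in\A^n$ and an $s\times(s+1)$ matrix $\phi$ of functions on $V$ with $\phi(0)=0$, such that $X=V(I)\cap V$ is the set where $\phi$ has rank less than $s$. Let
\[ \widetilde X=\{(x,[v])\in V\times\PP^{s-1}\mid v\phi(x)=0\},\]
and let $p\colon\Omega\to V$ be the projection from the complement of $\widetilde X$.

The variety $\Omega$ is smooth of dimension $n+s-1$. It is covered by the $s+1$ open sets on which one entry of $v\phi(x)$ is non-zero, and these sets and their intersections are affine over $V$. Direct image with compact support under an affine morphism is left exact for the perverse $t$-structure \cite[Cor. 4.1.2]{BBD}. The Mayer--Vietoris resolution for this cover has length $s$, so
\[ Rp_!\mathbf F_\Omega\in{}^pD^{\geq n-1}(V).\]
In particular, its cohomology with support at $0$ vanishes in degrees less than $n-1$. Its stalk at $0$ is zero, because $\phi(0)=0$.

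Let $V^*$ be the punctured henselization of $V$ at $0$, and let $X^*$ and $\widetilde X^*$ be the base changes of $X$ and $\widetilde X$ to $V^*$. We have shown that $H^i(V^*,Rp_!\mathbf F_\Omega)=0$ for $i\leq n-3$. Hence the restriction map
\[ H^i(\PP^{s-1})=H^i(V^*\times\PP^{s-1})\to H^i(\widetilde X^*)\]
is surjective for $i\leq n-4$. The proper map $\widetilde X\to X$ has projective spaces as fibers, so the Leray spectral sequence shows that $H^i(X^*)\to H^i(\widetilde X^*)$ is injective for $i\leq2$. Thus $H^1(X^*)=0$ if $n\geq5$, and $\dim H^2(X^*)\leq1$ if $n\geq6$.

Finally, $X^*$ has the cohomology of the punctured cone over $Y$, as one sees by blowing up the vertex and using proper base change. By the Gysin sequence, $H^1(Y)\to H^1(X^*)$ is injective, and the kernel of $H^2(Y)\to H^2(X^*)$ is spanned by the hyperplane class.
\end{proof}

\subsection{The Palatini scroll}
Our example in positive characteristic is the classical Palatini scroll (see \cite{Ott} for the complex case). We check the properties that we need in arbitrary characteristic.

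Let $\PP^3\subseteq\PP^{14}$ be a general linear space of alternating $6\times6$ matrices. It misses the $8$-dimensional locus of matrices of rank two. By Bertini's theorem, it meets the Pfaffian hypersurface in a smooth cubic surface $T$. The exact sequence
\begin{equation}\label{eq-Pfaffian}
0\to\cO_{\PP^3}(-1)^6\to\cO_{\PP^3}^6\to\cE\to0
\end{equation}
defines a bundle $\cE$ of rank two on $T$. Dualizing \eqref{eq-Pfaffian} gives $\cE\cong\cE^\vee(2)$. As ${\rm Pic}(T)$ is torsion-free, we get $\det\cE=\cO_T(2)$. Let
\[ \widetilde Y=\PP(\cE)=\{([M],[v])\in T\times\PP^5\mid Mv=0\},\]
and let $Y\subseteq\PP^5$ be its image.

\begin{lem}\label{lem-Palatini}
The map $\widetilde Y\to Y$ is finite and bijective, and the ring $A=\bigoplus_{j\geq0}H^0(\widetilde Y,\cO_{\widetilde Y}(j))$ is Cohen--Macaulay.
\end{lem}
\begin{proof}
For fixed $v$, the matrices which kill $v$ form a linear subspace of codimension five. For a $\PP^3$, meeting this subspace in at least a line is a condition of codimension six. As $[v]$ varies in $\PP^5$, a general $\PP^3$ satisfies this condition for no $v$. This proves the first claim.

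Next, we show that $\Sym^j\cE$ is $0$-regular on $T$ for $j\geq1$. For $j=1$, this follows from \eqref{eq-Pfaffian}. If $\cF$ is a $0$-regular bundle on the surface $T$, then the presentation $\cF(-1)^6\to\cF^6\to\cF\otimes\cE\to0$ shows that $\cF\otimes\cE$ is $0$-regular. The bundle $\cO_T(2)$ is also $0$-regular, so we conclude by induction from the exact sequences
\[ 0\to(\Sym^{j-1}\cE)(2)\to\Sym^j\cE\otimes\cE\to\Sym^{j+1}\cE\to0.\]

It follows that $\Sym^j\cE$ and $(\Sym^j\cE)(1)$ have no higher cohomology for $j\geq1$, and the same holds for $j=0$. Since $\omega_T\otimes\det\cE=\cO_T(1)$, the projective bundle formula and Serre duality give $H^i(\widetilde Y,\cO_{\widetilde Y}(j))=0$ for $i=1,2$ and all $j\in\Z$. Hence $A$ is Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-STCM}]
For (1), let $I$ be the ideal of the threefold $Y\subseteq\PP^5$. By Lemma \ref{lem-Palatini}, the map $\widetilde Y\to Y$ is a universal homeomorphism. As $\widetilde Y$ is a $\PP^1$-bundle over a smooth cubic surface, we have $\dim H^2(Y)=8$. By Proposition \ref{prop-Lefschetz}, the ideal $I$ is not set-theoretically Cohen--Macaulay.

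The inclusion $S/I\subseteq A$ also induces a finite universal homeomorphism. So there is a power $q$ of the characteristic such that the ring $A'$ of $q$-th powers of elements of $A$ lies in $S/I$. As a ring, $A'$ is isomorphic to $A$, so it is Cohen--Macaulay. Let $\overline x_i\in S/I$ be the class of $x_i$, and set
\[ A''=A'[x_1,\dots,x_6]/(x_1^q-\overline x_1^{\,q},\dots,x_6^q-\overline x_6^{\,q}).\]
This ring is finite and free over $A'$, hence Cohen--Macaulay. It surjects onto $S/I$. The kernel is nilpotent, because the $q$-th power of every element of $A''$ lies in $A'$, and $A'$ injects into $S/I$.

Choose homogeneous generators $a_1,\dots,a_m$ of the $k$-algebra $A'$, and homogeneous lifts $\widetilde a_j\in S$. The $S$-algebra map $S[t_1,\dots,t_m]\to A''$ given by $t_j\mapsto a_j-\widetilde a_j$ is surjective, and its kernel has radical $I+(t_1,\dots,t_m)$. This ideal is therefore set-theoretically Cohen--Macaulay. By the theorem of Peskine and Szpiro \cite[Ch. III, Prop. 4.1]{PS}, the module
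\[ H^{j+m}_{I+(t_1,\dots,t_m)}(S[t_1,\dots,t_m])\cong H^j_I(S)\otimes_kH^m_{(t_1,\dots,t_m)}(k[t_1,\dots,t_m])\]
vanishes for $j\neq2$. This proves (1).

For (2), let $I$ be the ideal of a smooth surface $Y\subseteq\PP^4_\C$ which is birational to an Enriques surface; such surfaces are constructed in \cite{DES}. By Ogus \cite{Ogu}, the ideal of a smooth connected surface in $\PP^4$ with $b_1=0$ satisfies $H^j_I(S)=0$ for $j\neq2$. On the other hand, $H^1(Y,\Z/2)\neq0$, so $I$ is not set-theoretically Cohen--Macaulay by Proposition \ref{prop-Lefschetz}.
\end{proof}

\end{document}
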